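\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand\B{\mathbf B}
\newcommand\V{\mathbf V}
\newcommand\Lf{\mathcal L}
\newcommand\U{\mathcal U}
\newcommand\dKR{d_{\mathrm{KR}}}
\newcommand\up{\mathord\uparrow}
\newcommand\Up{\mathord\Uparrow}

\begin{document}
\title{Optimal Transport on Continuous Complete Quasi-Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The continuous Yoneda-complete quasi-metric spaces include all complete metric spaces and all continuous dcpos. We prove Kantorovich duality on every such space, with an attained optimum and with no assumption of countability, compactness or coherence. In particular, the Kantorovich--Rubinstein quasi-metric is a minimal expected distance, and Strassen's theorem holds on every continuous dcpo. Both statements fail on a quasi-continuous dcpo. We use couplings to build $p$-Wasserstein quasi-metrics for $1\le p<\infty$. Each of them makes the space of subprobability valuations continuous Yoneda-complete, induces the weak topology on it, and turns it into a free algebra. We also show that the space of all continuous valuations, finite or not, is continuous Yoneda-complete under the unbounded Kantorovich--Rubinstein quasi-metric, again with the weak topology. This answers four questions of Goubault-Larrecq.
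\end{abstract}

\tableofcontents

\section{Introduction}

Two classical theorems turn inequalities between integrals into couplings. Let $\mu$ and $\nu$ be probability measures on a complete separable metric space. By the Kantorovich--Rubinstein theorem,
\begin{equation}\label{eq:KR}
\sup_{h\ 1\text{-Lipschitz}}\Big(\int h\,d\mu-\int h\,d\nu\Big)=\min_P\int d(x,y)\,dP,
\end{equation}
where $P$ ranges over the measures with marginals $\mu$ and $\nu$. By Strassen's theorem \cite{Str65}, if $\nu$ stochastically dominates $\mu$ for some closed ordering, then one such $P$ is carried by the graph of that ordering.

An ordering is a quasi-metric with values $0$ and $+\infty$, so the two theorems should be cases of a single one. The natural setting is the class of continuous Yoneda-complete quasi-metric spaces, which contains both the complete metric spaces and the domains of denotational semantics. Goubault-Larrecq \cite{GL17} (see also \cite{GL21}) studied the left-hand side $\dKR$ of (\ref{eq:KR}) on that class. For the right-hand side he used abstract linear functionals, and he asked whether actual probability valuations on $X\times X$ would do \cite[Section~16, Question~6]{GL17}. Couplings are needed in order to relate the logical and the relational descriptions of simulation distances, and in order to define Wasserstein distances of exponent $p>1$.

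We prove the following, for every continuous Yoneda-complete space $X,d$.
\begin{enumerate}
\item Equality (\ref{eq:KR}) holds, and so does Kantorovich duality for every cost that is a continuous monotonic function of $d$ (Theorem~\ref{thm:dual}). Strassen's theorem follows for all $G_\delta$ subspaces of continuous dcpos.
\item Couplings define Yoneda-complete quasi-metrics $W_p$ on probability valuations. On subprobability valuations they are continuous and induce the weak topology (Theorem~\ref{thm:Wcont}), and the resulting spaces are free algebras (Theorem~\ref{thm:free}).
\item The space of \emph{all} continuous valuations is continuous Yoneda-complete under $\dKR$, and has the weak topology (Theorem~\ref{thm:Vcont}). This answers Question~2 of \cite{GL17}, where a negative answer was expected.
\end{enumerate}
Questions~1 and~5 of \cite{GL17} have negative answers, by simple examples. We do not treat the non-linear previsions of that paper.

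Several cases of the first item were known. Jones' splitting lemma \cite{Jon90} is Strassen's theorem for simple valuations. Edwards \cite{Edw78} covers compact ordered spaces, hence Lawson-compact domains, and Ji and Xu \cite{JX26} apply his results to discrete laws on countable dcpos. Duality was obtained for symcompact quasi-metric spaces in \cite{GL08}, and ordered metric spaces are studied in \cite{FP20}. When $X$ is second-countable, an optimal coupling can be obtained from the classical theory \cite{Kel84,Vil09}, by passing to a finer Polish topology in which $d$ is lower semicontinuous. In general $d$ need not be Borel measurable, and the marginals give no control on its values (Example~\ref{exa:top}). That is the obstacle we have to remove. As far as we know, the second and third items are new for second-countable spaces too, apart from the case $p=1$ of completeness in item~2, and from the special cases of metric spaces and of dcpos. Continuity of the space of subprobability valuations for $p=1$ is stated in \cite{GL17}, but is derived there from an algebraicity statement that fails for the unbounded quasi-metric (Example~\ref{exa:alg}).

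\subsection{Outline}

Section~\ref{sec:basics} fixes notation. In Section~\ref{sec:coupl} we map $X$ into a compact Hausdorff cube, and we show that every coupling on the cube comes from a coupling on $X$. This is the central step. Duality follows in Section~\ref{sec:dual}, by reduction to finite-dimensional cubes. Section~\ref{sec:compl} deals with completeness, and Section~\ref{sec:cont} with continuity and the weak topology. Section~\ref{sec:free} gives the universal property. Section~\ref{sec:counter} shows that our assumptions cannot be dropped, and Section~\ref{sec:open} lists some open questions.

\section{Basics}\label{sec:basics}

\subsection{Formal Balls}

Our references are \cite{GHK03,GL13} for domain theory and \cite{GN17} for formal balls. We write $\ll$ for the way-below relation and $\Up E$ for the set of points way-above some element of $E$. For $s,t\in[0,\infty]$, let $s\ominus t$ be $0$ if $s\le t$, and $s-t$ otherwise. We agree that $0\cdot\infty=0$.

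A \emph{quasi-metric} is a map $d\colon X\times X\to[0,\infty]$ that satisfies the triangular inequality and such that $d(x,y)=d(y,x)=0$ if and only if $x=y$. The \emph{formal balls} $(x,r)\in X\times[0,\infty[$ form a poset $\B(X,d)$, where $(x,r)\le(y,s)$ means $d(x,y)\le r-s$. The space is \emph{Yoneda-complete} if $\B(X,d)$ is a dcpo. It is \emph{continuous Yoneda-complete}, or \emph{continuous complete} for short, if $\B(X,d)$ is a continuous dcpo. We identify $x$ with $(x,0)$. The \emph{$d$-Scott topology} on $X$ is induced by the Scott topology of $\B(X,d)$.

In a Yoneda-complete space, the supremum $(x,r)$ of a directed family $(x_i,r_i)_{i}$ has radius $r=\inf_ir_i$, and directed suprema commute with adding a constant $s\ge-r$ to all radii \cite[Propositions~2.2 and~2.4]{GN17}. Hence $x_i$ converges to $x$ in the $d$-Scott topology, and the set $V_\epsilon$ of balls of radius less than $\epsilon$ is Scott-open. Every ball $(x,r)$ is the supremum of the chain $(x,r+2^{-n})_n$. A map $f$ is \emph{$1$-Lipschitz continuous} if $(x,r)\mapsto(f(x),r)$ is Scott-continuous.

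On a poset, let $d_\le(x,y)$ be $0$ if $x\le y$ and $\infty$ otherwise. The $d_\le$-Scott topology is the Scott topology. The poset is a (continuous) dcpo if and only if it is (continuous) Yoneda-complete under $d_\le$.

\medskip\noindent\emph{Until Section~\ref{sec:counter}, $X,d$ is a non-empty continuous complete space with its $d$-Scott topology.}

\subsection{The Way-Below Distance}

There is a map $w\colon X\times X\to[0,\infty]$ such that
\[
(c,r)\ll(y,s)\iff w(c,y)+s<r,
\]
see \cite{KW11} and \cite[Propositions~3.5 and~3.6]{GN17}. For a ball $b=(c,r)$, let $U_b=\{y\in X\mid w(c,y)<r\}$. The sets $U_b$ with rational radii form a base of $X$.

\begin{lem}\label{lem:w}
\begin{enumerate}
\item $d(c,y)\le w(c,y)\le w(c,x)+d(x,y)$.
\item Let $(x,0)$ be the supremum of a directed family $I$ of balls way-below it, with centers in a set $S$. Then the sets $U_b$, $b\in I$, form a base of neighborhoods of $x$, and for every $y$,
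\[
d(x,y)=\sup_{c\in S}\big(w(c,y)\ominus w(c,x)\big).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first inequality holds because $\ll$ implies $\le$. If $r>w(c,x)+d(x,y)$, then $(c,r)\ll(x,d(x,y))\le(y,0)$, which gives the second.

(2) A Scott-open set $\U$ that contains $(x,0)$ contains some $b\in I$, and then $x\in U_b\subseteq\U$. Let $t$ be the displayed supremum. By (1), $t\le d(x,y)$. If $t<\infty$, every $(c,r)\in I$ satisfies $d(c,y)\le w(c,x)+t<r+t$, so $(c,r+t)\le(y,0)$. Taking suprema, $(x,t)\le(y,0)$.
\end{proof}

\subsection{Lipschitz Maps and Valuations}

For $\alpha>0$, let $\Lf_\alpha$ be the set of lower semicontinuous maps $h\colon X\to[0,\infty]$ such that $h(x)\le h(y)+\alpha d(x,y)$. For such an $h$, the map $(x,r)\mapsto h(x)-\alpha r$ is Scott-continuous. By Lemma~\ref{lem:w}, $(t-w(c,\cdot))^+$ is in $\Lf_1$ for every real $t$.

For a Scott-open subset $\U$ of $\B(X,d)$, let $h_\U(x)=\sup\{r\mid(x,r)\in\U\}$, with $\sup\emptyset=0$. For $t\ge0$, we have $h_\U(x)>t$ if and only if $(x,t)\in\U$. It follows that $h_\U\in\Lf_1$, that $\U\mapsto h_\U$ preserves unions and binary intersections, and that $\min(1,\alpha h_\U)$ increases to the characteristic function of $\U\cap X$ as $\alpha\to\infty$.

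A \emph{continuous valuation} is a strict, modular, Scott-continuous map from the lattice of open sets to $[0,\infty]$. We write $\V X$ for the set of all of them, ordered pointwise, and $\V_{\le1}X$, $\V_1X$ for those of total mass at most $1$, resp.\ equal to $1$. A valuation is \emph{simple} if it is a finite linear combination of Dirac masses. We write $\nu(h)$ for $\int_0^\infty\nu(h>t)\,dt$, and $f[\nu]$ for the image of a measure $\nu$ by $f$. The \emph{weak topology} is generated by the sets $\{\nu\mid\nu(U)>t\}$, $U$ open. It makes $\nu\mapsto\nu(h)$ lower semicontinuous for every lower semicontinuous $h\ge0$. Following \cite{GL17}, let
\[
\dKR(\mu,\nu)=\sup_{h\in\Lf_1}\big(\mu(h)\ominus\nu(h)\big),
\]
and let $\dKR^a$ be the same supremum over the maps $h\le a$. Using the maps $h_\U$, one sees that $\mu\le\nu$ as soon as $\mu(h)\le\nu(h)$ for all bounded $h\in\Lf_1$. In particular, $\dKR(\mu,\nu)=0$ if and only if $\mu\le\nu$.

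On a $G_\delta$ subspace of a locally compact sober space, every continuous valuation extends to a Borel measure \cite[Theorem~1.1]{dBGJL19}. This applies to $X=\bigcap_nV_{1/n}$. The extension of a finite valuation is unique, and we give it the same name.

\section{Couplings}\label{sec:coupl}

\begin{defi}[Coupling]\label{def:coupling}
Let $\Sigma$ be the $\sigma$-algebra on $X\times X$ generated by the open sets of the product topology and by the map $d$. A \emph{coupling} of $\mu,\nu\in\V_1X$ is a probability measure $P$ on $\Sigma$ such that $P(U\times X)=\mu(U)$ and $P(X\times U)=\nu(U)$ for every open set $U$. It is \emph{continuous} if it restricts to a continuous valuation on $X\times X$.
\end{defi}

\begin{exa}\label{exa:top}
Let $X$ be the powerset of $[0,1]$, with $d_\subseteq$, and let $\top=[0,1]$. Draw $t$ uniformly at random. A non-empty Scott-open set contains $\top\smallsetminus\{t\}$ for all but finitely many $t$. Hence the pairs $(\top,\top\smallsetminus\{t\})$ and $(\top,\top)$ have the same Borel law. The distance is always $\infty$ for the first pair, and $0$ for the second. So $d$ is not Borel measurable, and has to be included in the definition of $\Sigma$.
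\end{exa}

\subsection{The Cube of Profiles}

Let $K=[0,\infty]^X$, where each factor has its usual compact Hausdorff topology. On $K$ and its finite powers we use the product $\sigma$-algebra, which is also the Baire $\sigma$-algebra. Every measurable set depends on countably many coordinates. The probability measures on $K^n$ form a compact space, for convergence of integrals of continuous functions.

The \emph{profile} of $x\in X$ is $jx=(w(c,x))_{c\in X}\in K$. This is a variant of the Yoneda embedding of \cite{BvBR98}. The map $j$ is measurable, and it is injective by Lemma~\ref{lem:w}. For a finite $\nu\in\V X$, let $\tilde\nu=j[\nu]$. For a ball $b=(c,r)$, let $[b]=\{\varphi\in K\mid\varphi(c)<r\}$, so that $U_b=j^{-1}[b]$.

For a countable set $S\subseteq X$, let $B_S$ be the set of balls with center in $S$ and positive rational radius, and let $I_S(\varphi)=\{b\in B_S\mid\varphi\in[b]\}$. Call $\varphi$ \emph{$S$-regular} if:
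\begin{enumerate}
\item[(a)] for every finite, possibly empty, set $E\subseteq I_S(\varphi)$ and every $n\ge1$, some $b\in I_S(\varphi)$ of radius less than $1/n$ is way-above every element of $E$;
\item[(b)] $I_S(\varphi)$ is downwards-closed in $B_S$.
\end{enumerate}
The $S$-regular points form a measurable set. Call $S$ \emph{adequate} for $\nu$ if $\tilde\nu$-almost every point is $S$-regular.

\begin{lem}\label{lem:regular}
If $\varphi$ is $S$-regular, then $I_S(\varphi)$ is directed, its supremum has the form $(x_S(\varphi),0)$, and $jx_S(\varphi)$ agrees with $\varphi$ on $S$.
\end{lem}
\begin{proof}
The first two claims follow from (a). Let $x=x_S(\varphi)$ and $b\in B_S$. If $b\in I_S(\varphi)$, then $b\ll(x,0)$ by (a). If $b\ll(x,0)$, then $b$ is below some element of $I_S(\varphi)$, so $b\in I_S(\varphi)$ by (b). Hence $I_S(\varphi)=I_S(jx)$.
\end{proof}

\begin{lem}\label{lem:adequate}
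Given finitely many finite continuous valuations, every countable subset of $X$ is included in a countable set that is adequate for all of them.
\end{lem}
\begin{proof}
Condition (b) holds for every profile. Fix a finite set $E$ of balls and $n\ge1$. Let $\mathcal W$ be the Scott-open set of balls of radius less than $1/n$ that are way-above every element of $E$. Then $\bigcap_{e\in E}U_e=\mathcal W\cap X$ is the union of the sets $U_b$, where $b\in\mathcal W$ has positive rational radius. Since the valuations are finite and continuous, countably many of those sets cover it up to a set that is null for each valuation.

Starting from the given set $S_0$, obtain $S_{k+1}$ from $S_k$ by adding the centers of those countably many balls, for all finite $E\subseteq B_{S_k}$ and all $n$. For $S=\bigcup_kS_k$, almost every profile satisfies (a).
\end{proof}

\subsection{The Realization Theorem}

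The point $x_S(\varphi)$ depends on $S$, and in general no single $S$ gives it the right law. We show that, for each event, the dependence disappears once $S$ is large enough. Let
\[
D_S(\varphi,\psi)=\sup_{c\in S}\big(\psi(c)\ominus\varphi(c)\big).
\]

\begin{thm}[Realization]\label{thm:real}
Let $\mu,\nu\in\V_1X$, and let $\pi$ be a probability measure on $K^2$ with marginals $\tilde\mu$ and $\tilde\nu$. There are a continuous coupling $P$ of $\mu$ and $\nu$ and a countable set $T\subseteq X$ such that $(j\times j)[P]=\pi$ and
\[
d(x,y)=D_T(jx,jy)\quad\text{for $P$-almost all }(x,y).
\]
\end{thm}
\begin{proof}
In this proof, ``adequate'' means countable and adequate for both $\mu$ and $\nu$. For adequate $S$, the map $z_S(\varphi,\psi)=(x_S(\varphi),x_S(\psi))$ is defined $\pi$-almost everywhere. Call $A\subseteq X\times X$ \emph{stable} if there are a measurable set $E\subseteq K^2$, its \emph{witness}, and a countable set $S_0$ such that, for every adequate $S\supseteq S_0$, the sets $z_S^{-1}(A)$ and $E$ agree outside a $\pi$-null set.

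By Lemma~\ref{lem:adequate}, one adequate set serves for any countable family of stable sets and witnesses. Hence witnesses are unique up to null sets, and disjoint stable sets have almost disjoint witnesses. The stable sets therefore form a $\sigma$-algebra, and $P(A)=\pi(E)$ defines a probability measure on it.

\emph{Open sets are stable.} Let $W$ be the union of a family of open subsets $W_i$ of $X\times X$. Let $\mathcal R$ be the set of pairs of balls $(b,b')$ such that $U_b\times U_{b'}$ is included in some $W_i$. Choose a countable $\mathcal R_0\subseteq\mathcal R$ that maximizes the measure of
\[
E=\bigcup_{(b,b')\in\mathcal R_0}[b]\times[b'].
\]
Then $([b]\times[b'])\smallsetminus E$ is null for every $(b,b')\in\mathcal R$. Let $S$ be adequate and contain the centers that occur in $\mathcal R_0$, and let $\omega$ be in the domain of $z_S$. If $\omega\in E$, then $z_S(\omega)\in W$ by Lemma~\ref{lem:regular}. Conversely, if $z_S(\omega)\in W$, then Lemmas~\ref{lem:w}~(2) and~\ref{lem:regular} give a pair $(b,b')\in\mathcal R\cap(B_S\times B_S)$ with $\omega\in[b]\times[b']$. There are only countably many such pairs, so $z_S^{-1}(W)\subseteq E$ up to a null set.

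Thus $W$ is stable, with witness $E$. The same argument shows that $E$ is a witness for the union of any countable subfamily of the sets $W_i$ that accounts for all the pairs in $\mathcal R_0$. For a directed family this gives $P(W)=\sup_iP(W_i)$. So $P$ restricts to a continuous valuation.

\emph{Marginals.} A measurable set $E\subseteq K^2$ depends on a countable set $S_0$ of coordinates. By Lemma~\ref{lem:regular}, $E$ is a witness for $(j\times j)^{-1}(E)$. Hence $(j\times j)[P]=\pi$. The marginals of $P$ therefore agree with $\mu$ and $\nu$ on finite unions of sets $U_b$, and on all open sets by continuity.

\emph{The distance.} Choose a countable $T$ that maximizes $\int\arctan D_T\,d\pi$. For every countable $S\supseteq T$, we have $D_S=D_T$ almost everywhere. If $S$ is also adequate, then $d\circ z_S=D_S$ by Lemmas~\ref{lem:w}~(2) and~\ref{lem:regular}. Hence $\{d>t\}$ is stable, with witness $\{D_T>t\}$, and $P$ is defined on $\Sigma$. The set $\{D_T\circ(j\times j)>t\}$ has the same witness. Letting $t$ range over the rationals gives the last claim.
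\end{proof}

\section{Duality}\label{sec:dual}

A \emph{cost} is a continuous monotonic map $\theta\colon[0,\infty[\to[0,\infty[$, extended by $\theta(\infty)=\sup\theta$.

\subsection{Transport on the Cube}

For a non-empty finite set $F\subseteq X$ and an integer $N\ge1$, define
\[
H_{F,N}\colon K\to[0,N]^F,\qquad H_{F,N}(\varphi)=\big((N-\varphi(c))^+\big)_{c\in F}.
\]
Let $e(u,v)=\max_{c\in F}(u_c-v_c)^+$ on $[0,N]^F$, and let
\[
D_{F,N}(\varphi,\psi)=e(H_{F,N}\varphi,H_{F,N}\psi)=\max_{c\in F}\big(\min(\psi(c),N)-\min(\varphi(c),N)\big)^+.
\]
The maps $D_{F,N}$ are continuous, satisfy the triangular inequality, and increase with $F$ and $N$. Their supremum over $F\subseteq S$ and $N$ is $D_S$. For a probability measure $\pi$ on $K^2$, and for probability measures $\zeta,\zeta'$ on $K$, let
\[
J_\theta(\pi)=\sup_{F,N}\int\theta\circ D_{F,N}\,d\pi,\qquad
\Delta_\theta(\zeta,\zeta')=\inf\{J_\theta(\pi)\mid\pi\text{ has marginals }\zeta,\zeta'\}.
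\]

\begin{lem}\label{lem:cube}
\begin{enumerate}
\item The infimum is attained, and $\Delta_\theta$ is jointly lower semicontinuous.
\item $\Delta_\theta(\zeta,\zeta')$ is the supremum over $F,N$ of the optimal transport costs from $H_{F,N}[\zeta]$ to $H_{F,N}[\zeta']$ for the cost function $\theta\circ e$.
\item If $\theta(t)=t^p$ with $p\ge1$, then $\Delta_\theta^{1/p}$ satisfies the triangular inequality.
\end{enumerate}
\end{lem}
\begin{proof}
(1) $J_\theta$ is lower semicontinuous on a compact space, and taking marginals is continuous.

(2) The supremum is clearly at most $\Delta_\theta$. Conversely, for each $F,N$, take an optimal plan and lift it to $K^2$ along a continuous section of $H_{F,N}$. Let $\pi$ be a cluster point of this net. For $F\subseteq F'$ and $N\le N'$, the map $H_{F,N}$ factors continuously through $H_{F',N'}$. The continuous functions that factor through some $H_{F,N}$ are dense in $C(K)$, by the Stone--Weierstrass theorem. So $\pi$ has marginals $\zeta$ and $\zeta'$. Since $D_{F,N}$ increases, $J_\theta(\pi)$ is at most the supremum.

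(3) Given $\zeta_1,\zeta_2,\zeta_3$, glue optimal plans for the pairs $(1,2)$ and $(2,3)$ on $[0,N]^F$ \cite[Chapter~1]{Vil09}. By Minkowski's inequality, the $p$th roots of the finite-dimensional costs satisfy the triangular inequality. Now use (2).
\end{proof}

\begin{prop}\label{prop:primal}
Let $\mu,\nu\in\V_1X$.
\begin{enumerate}
\item If $\xi,\eta$ are Borel random elements with laws $\mu,\nu$, and $Z$ is a random variable with $d(\xi,\eta)\le Z$ almost surely, then $\Delta_\theta(\tilde\mu,\tilde\nu)\le\mathbb E\,\theta(Z)$.
\item $\Delta_\theta(\tilde\mu,\tilde\nu)$ is the least value of $\int\theta\circ d\,dP$ over all couplings $P$ of $\mu$ and $\nu$. It is attained by a continuous coupling.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Use the law of $(j\xi,j\eta)$, and the inequality $D_{F,N}(jx,jy)\le d(x,y)$.

(2) By (1), every coupling costs at least $\Delta_\theta$. Apply Theorem~\ref{thm:real} to an optimal $\pi$. The resulting coupling costs $\int\theta\circ D_T\,d\pi$. Since $T$ is countable, this is at most $J_\theta(\pi)$ by monotone convergence.
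\end{proof}

\subsection{The Theorems of Kantorovich, Rubinstein and Strassen}

\begin{thm}[Duality]\label{thm:dual}
Let $X,d$ be a continuous complete quasi-metric space, let $\mu,\nu\in\V_1X$, and let $\theta$ be a cost. Then
\[
\min_P\int\theta(d(x,y))\,dP=\sup_{f,g}\big(\mu(f)-\nu(g)\big),
\]
where $P$ ranges over the couplings of $\mu$ and $\nu$, and $f,g\ge0$ range over the bounded lower semicontinuous maps such that $f(x)-g(y)\le\theta(d(x,y))$ for all $x,y$. Moreover, for every $a>0$,
\[
\dKR(\mu,\nu)=\min_P\int d\,dP,\qquad\dKR^a(\mu,\nu)=\min_P\int\min(d,a)\,dP.
\]
All the minima are attained by continuous couplings.
\end{thm}
\begin{proof}
In each of the three equalities, the supremum is at most the minimum: integrate the pointwise inequality with respect to $P$.

For the converse, fix $F,N$ and write $H$ for $H_{F,N}$. By Proposition~\ref{prop:primal} and Lemma~\ref{lem:cube}~(2), it suffices to bound the optimal cost from $H[\tilde\mu]$ to $H[\tilde\nu]$. By Kantorovich duality for a continuous cost on a compact metric space \cite[Theorem~5.10]{Vil09}, that cost is the supremum of
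\begin{equation}\label{eq:fin}
\int f_0\,dH[\tilde\mu]-\int g_0\,dH[\tilde\nu]
\end{equation}
over the continuous maps $f_0,g_0$ with $f_0(u)-g_0(v)\le\theta(e(u,v))$. Given such a pair, let
\[
f_1(u)=\min_v\big(g_0(v)+\theta(e(u,v))\big),\qquad g_1(v)=\max_u\big(f_1(u)-\theta(e(u,v))\big).
\]
These maps are continuous, monotonic in every coordinate, and satisfy the same constraint. Also, $f_1\ge f_0$ and $g_1\le g_0$. The coordinates of $H\circ j$ are lower semicontinuous, so $f=f_1\circ H\circ j$ and $g=g_1\circ H\circ j$ are lower semicontinuous and bounded. We make them non-negative by adding the same constant to both. They satisfy $f(x)-g(y)\le\theta(d(x,y))$, and $\mu(f)-\nu(g)$ is at least (\ref{eq:fin}).

Now let $\theta(t)=\min(t,a)$, with $0<a\le\infty$. Then $\theta\circ e$ vanishes on the diagonal and satisfies the triangular inequality. Hence $f_0\le f_1\le g_0$ and $f_1(u)-f_1(v)\le\theta(e(u,v))$. The map $h=f_1\circ H\circ j-\min f_1$ is bounded, belongs to $\Lf_1$, and is at most $a$. Finally, $\mu(h)-\nu(h)$ is at least (\ref{eq:fin}).
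\end{proof}

\begin{cor}[Strassen's theorem for domains]\label{cor:strassen}
Let $Y$ be a $G_\delta$ subspace of a continuous dcpo, and let $\mu,\nu$ be continuous probability valuations on $Y$. Then $\mu\le\nu$ if and only if there are Borel random elements $\xi\le\eta$ of $Y$, on a common probability space, with laws $\mu$ and $\nu$.
\end{cor}
\begin{proof}
The condition is sufficient because open sets are upwards-closed. Conversely, let $X$ be the dcpo, with $d_\le$. The images of $\mu$ and $\nu$ in $\V_1X$ are at $\dKR$-distance $0$. Theorem~\ref{thm:dual} gives a coupling that is carried by $\{x\le y\}$. It is also carried by the Borel set $Y\times Y$. Restrict it to the intersection, and take the two projections.
\end{proof}

\subsection{The Wasserstein Quasi-Metrics}

\begin{defi}[$W_p$]
For $1\le p<\infty$ and $\mu,\nu\in\V_1X$, let
\[
W_p(\mu,\nu)=\min_P\Big(\int d^p\,dP\Big)^{1/p},
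\]
where $P$ ranges over the couplings of $\mu$ and $\nu$.
\end{defi}

The triangular inequality follows from Lemma~\ref{lem:cube}~(3) and Proposition~\ref{prop:primal}. We have $W_p\ge W_1=\dKR$, and $W_p(\mu,\nu)=0$ if and only if $W_1(\mu,\nu)=0$, that is, if and only if $\mu\le\nu$. So $W_p$ is a quasi-metric.

A \emph{root} of $X$ is a point $o$ such that $R=\sup_yd(o,y)$ is finite. Subprobabilities reduce to probabilities on a space with a root, as follows. Let $X_\bot$ be $X$ with a new point $\bot$, where $d(\bot,y)=0$ and $d(y,\bot)=\infty$ for $y\in X$. A directed family of balls of $X_\bot$ either has all its centers equal to $\bot$, or has a cofinal part in $\B(X,d)$. Also, $(\bot,r)\ll(\bot,s)$ when $r>s$. Hence $X_\bot$ is continuous complete, and $\bot$ is a root with $R=0$. The map $\nu\mapsto\nu+(1-\nu(X))\delta_\bot$ is a homeomorphism from $\V_{\le1}X$ onto $\V_1X_\bot$ for the weak topologies. It preserves $\dKR$, since every $1$-Lipschitz map on $X_\bot$ is least at $\bot$. We use it to define $W_p$ on $\V_{\le1}X$.

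\section{Yoneda-Completeness}\label{sec:compl}

For subprobability valuations, the following is proved in \cite[Section~11.3]{GL17} by extending valuations to measures. In order to allow infinite mass, we use instead the compactness argument by which consonance is established in \cite[Section~7]{GL17}.

\begin{thm}[Completeness, all valuations]\label{thm:Vcompl}
$\V X,\dKR$ is Yoneda-complete. The supremum $(\nu,r)$ of a directed family $(\nu_i,r_i)_i$ is given by $r=\inf_ir_i$ and
\begin{equation}\label{eq:lim}
\nu(h)=\lim_i\nu_i(h)\qquad(h\in\Lf_\alpha,\ \alpha>0).
\end{equation}
\end{thm}
\begin{proof}
Let $r=\inf_ir_i$. For $h\in\Lf_\alpha$, the net $\nu_i(h)-\alpha(r_i-r)$ is monotonic. Its supremum $G(h)$ is the limit of $\nu_i(h)$ in $[0,\infty]$. So $G$ does not depend on $\alpha$, and is monotonic, additive and positively homogeneous. Being a supremum of Scott-continuous maps, it preserves directed suprema within each $\Lf_\alpha$. It follows that
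\[
m(\U)=\sup_\alpha G(\min(1,\alpha h_\U))
\]
defines a continuous valuation on $\B(X,d)$. Since $h_{\U\cap V_\epsilon}=\min(h_\U,\epsilon)$, we have $m(\U\cap V_\epsilon)=m(\U)$ for every $\epsilon>0$.

We claim that $\U\cap X\subseteq\U'$ implies $m(\U)\le m(\U')$. Let $t<m(\U)$. Every Scott-open set is the directed union of the sets $\Up E$, where $E$ ranges over its finite subsets. So we can choose finite sets $E_0\subseteq\U$ and $E_{n+1}\subseteq\Up E_n\cap V_{2^{-n}}$ such that $m(\Up E_n)>t$ for every $n$. The compact saturated sets $\up E_n$ decrease, and their intersection is included in $\U\cap X$. A continuous dcpo is well-filtered, so some $\up E_n$ is included in $\U'$. Hence $m(\U')>t$.

Therefore $\nu(\U\cap X)=m(\U)$ defines a valuation on $X$. It is continuous, as one sees by lifting each open subset of $X$ to the largest Scott-open set with that trace.

Let $h\in\Lf_1$ and $t\ge0$. For $\U=\{(x,s)\mid h(x)-s>t\}$ we have $h_\U=(h-t)^+$, so $\nu(h>t)=\sup_\alpha G(\min(1,\alpha(h-t)^+))$. Fix $\delta>0$ and let $h_n=\min(\delta,(h-n\delta)^+)$. Then
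\[
\delta\,\nu(h>(n+1)\delta)\le G(h_n)\le\delta\,\nu(h>n\delta).
\]
The partial sums of $h=\sum_{n\ge0}h_n$ and of $(h-\delta)^+=\sum_{n\ge1}h_n$ are in $\Lf_1$. Therefore
\[
G((h-\delta)^+)\le\sum_{n\ge1}\delta\,\nu(h>n\delta)\le G(h).
\]
Letting $\delta\to0$ gives $\nu(h)=G(h)$, which is (\ref{eq:lim}). So $\nu(h)-r=\sup_i(\nu_i(h)-r_i)$ for every $h\in\Lf_1$, and this makes $(\nu,r)$ the least upper bound.
\end{proof}

\begin{thm}[Completeness, $W_p$]\label{thm:Wcompl}
$\V_1X,W_p$ is Yoneda-complete, and directed suprema of formal balls are again given by (\ref{eq:lim}).
\end{thm}
\begin{proof}
A family $(\nu_i,r_i)_i$ that is directed for $W_p$ is directed for $\dKR$. Let $(\nu,r)$ be its supremum for $\dKR$. Taking $h=1$ in (\ref{eq:lim}) shows that $\nu\in\V_1X$. The finite products of maps $\varphi\mapsto(N-\varphi(c))^+$ span a dense subspace of $C(K)$, and their composites with $j$ lie in $\bigcup_\alpha\Lf_\alpha$. By (\ref{eq:lim}), $\tilde\nu_i$ converges to $\tilde\nu$. Lemma~\ref{lem:cube}~(1) now gives
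\[
W_p(\nu_i,\nu)\le\liminf_kW_p(\nu_i,\nu_k)\le r_i-r.
\]
If $(\nu',s)$ is another upper bound, the same lemma gives
\[
W_p(\nu,\nu')\le\liminf_iW_p(\nu_i,\nu')\le r-s.\qedhere
\]
\end{proof}

\section{Continuity and the Weak Topology}\label{sec:cont}

Our spaces are usually not algebraic (Example~\ref{exa:alg}), so we cannot rely on center points. We use the following substitute.

\subsection{Gauges}

Let $Y,\partial$ be either $\V X,\dKR$ or $\V_1X,W_p$. A \emph{gauge} for $\mu\in Y$ is a map $\kappa\colon Y\to[0,\infty]$ that is upper semicontinuous in the weak topology and satisfies
\[
\partial(\mu,\nu)\le\kappa(\nu),\qquad\kappa(\nu')\le\kappa(\nu)+\partial(\nu,\nu').
\]

\begin{lem}\label{lem:gauge}
\begin{enumerate}
\item If $\kappa$ is a gauge for $\mu$ and $\kappa(\nu)+t<r$, then $(\nu,t)$ is in the Scott interior of $\up(\mu,r)$. In particular, $(\mu,r)\ll(\nu,t)$.
\item Assume that every Scott-open neighborhood of every ball $(\nu,t)$ contains a ball $(\mu,r)$ as in (1). Then $Y,\partial$ is continuous complete, and its $\partial$-Scott topology is the weak topology.
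\end{enumerate}
\end{lem}
\begin{proof}
For $h\in\Lf_1$, the sets $\{(\nu,s)\mid\nu(h)-s>a\}$ are Scott-open, by (\ref{eq:lim}) and because $\partial\ge\dKR$. Using the maps $\min(1/\alpha,h_\U)$, we deduce that every weakly open set is $\partial$-Scott open. In particular, the centers of a directed family converge weakly to the center of its supremum.

(1) The set $\mathcal O=\{(\nu',s)\mid\kappa(\nu')+s<r\}$ is upwards-closed and included in $\up(\mu,r)$, by the two inequalities. It is Scott-open by upper semicontinuity.

(2) Let $I$ be the set of balls $z$ such that $(\nu,t)$ is interior to $\up z$. By assumption, $I$ meets every open neighborhood of $(\nu,t)$. Hence $I$ is directed, and its supremum is $(\nu,t)$. Its elements are way-below $(\nu,t)$, so $\B(Y,\partial)$ is continuous. Taking $t=0$, every $\partial$-Scott open neighborhood of $\nu$ contains a weakly open neighborhood of the form $\{\kappa<r\}$.
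\end{proof}

\begin{lem}[Approximation]\label{lem:approx}
Let $\nu\in\V X$ be finite. Then $\nu$ is the pointwise supremum of a directed family of continuous valuations $\nu_S$ with the same total mass. For each of them there are countably-valued Borel maps $f_n\colon X\to X$ such that, $\nu$-almost everywhere,
\[
w(f_nx,x)<2^{-n},\qquad d(f_nx,f_{n+1}x)\le2^{-n},
\]
and such that $f_n[\nu](h)\to\nu_S(h)$ for every bounded $h\in\Lf_1$.
\end{lem}
\begin{proof}
For $S$ adequate, let $\nu_S$ be the image of $\nu$ by $x\mapsto x_S(jx)$. By Lemmas~\ref{lem:w}~(2) and~\ref{lem:regular},
\[
\nu_S(U)=\nu\Big(\bigcup\{U_b\mid b\in B_S,\ U_b\subseteq U\}\Big).
\]
If $U$ is a directed union of open sets $U_i$, the same lemmas show that we may restrict to the countably many $b$ such that $U_b$ lies in some $U_i$. So $\nu_S$ is continuous. The formula shows that $\nu_S$ increases with $S$, and Lemma~\ref{lem:adequate} shows that the family is directed with supremum $\nu$.

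Fix $S$ and an enumeration of $B_S$. When $jx$ is $S$-regular, let $b_n$ be the first element of $I_S(jx)$ of radius less than $2^{-n}$ that is above $b_{n-1}$ (if $n\ge1$) and above all the elements of $I_S(jx)$ among the first $n$ elements of $B_S$. Let $f_nx$ be its center, and let $f_n$ be constant on the remaining null set. The balls $b_n$ form a chain with supremum $(x_S(jx),0)$. The two inequalities follow, and $h(f_nx)\to h(x_S(jx))$. We conclude by dominated convergence.
\end{proof}

\subsection{Probabilities and Subprobabilities}

\begin{lem}\label{lem:Wgauge}
Let $o$ be a root and $R=\sup_yd(o,y)$. Let $\mu=\sum_{k=1}^nm_k\delta_{c_k}+\epsilon\delta_o\in\V_1X$, with $m_k>0$. Define
\[
\kappa_0(\nu)=\inf_q\Big(\sum_k\int q_k(y)\,w(c_k,y)^p\,d\nu\Big)^{1/p},
\]
where $q$ ranges over the tuples of Borel maps $q_k\ge0$ with $\sum_kq_k\le1$ and $\int q_k\,d\nu>m_k$ for every $k$. Then $\kappa_0+R\epsilon^{1/p}$ is a gauge for $\mu$ in $\V_1X,W_p$.
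\end{lem}
\begin{proof}
\emph{First inequality.} Given $q$, scale each $q_k$ down so that its integral is $m_k$. Draw $y$ with law $\nu$. Let $x$ be $c_k$ with probability $q_k(y)$, and $o$ with the remaining probability. Then $x$ has law $\mu$, and $d(x,y)$ is at most $w(c_k,y)$, resp.\ $R$. Apply Proposition~\ref{prop:primal}~(1).

\emph{Second inequality.} Let $P$ be an optimal coupling of $\nu$ and $\nu'$. Given a tuple $q$ for $\nu$, let $q'_k(y)$ be the conditional expectation of $q_k(x)$ given $y$. Suitable versions form a tuple for $\nu'$, with the same integrals. By Lemma~\ref{lem:w}~(1),
\[
\sum_k\int q'_k(y)\,w(c_k,y)^p\,d\nu'\le\sum_k\int q_k(x)\big(w(c_k,x)+d(x,y)\big)^p\,dP.
\]
Minkowski's inequality gives $\kappa_0(\nu')\le\kappa_0(\nu)+W_p(\nu,\nu')$.

\emph{Upper semicontinuity.} Let $\kappa_0(\nu)<\rho<\infty$. Choose $\delta>0$ and a tuple $q$ whose value is less than $\rho-\delta$. For $l\ge1$, let $m_{kl}$ be the $\nu$-integral of $q_k$ over $\{(l-1)\delta\le w(c_k,\cdot)<l\delta\}$. The value of $q$ is finite, so $\sum_lm_{kl}=\int q_k\,d\nu>m_k$. Choose $\lambda<1$ and a finite set $J$ of pairs $(k,l)$ with $m_{kl}>0$, such that $\lambda\sum_{l:(k,l)\in J}m_{kl}>m_k$ for every $k$. The conditions
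\[
\nu'\Big(\bigcup_{(k,l)\in E}U_{(c_k,l\delta)}\Big)>\lambda\sum_{(k,l)\in E}m_{kl}\qquad(\emptyset\ne E\subseteq J)
\]
define a weakly open set of valuations $\nu'$, which contains $\nu$.

Let $\nu'$ be in that set. Apply the max-flow min-cut theorem to the atoms of the finite algebra generated by the sets $U_{(c_k,l\delta)}$. We obtain Borel maps $q'_{kl}\ge0$ with sum at most $1$, such that $q'_{kl}$ vanishes outside $U_{(c_k,l\delta)}$ and has $\nu'$-integral $\lambda m_{kl}$. The tuple $q'_k=\sum_lq'_{kl}$ shows that $\kappa_0(\nu')\le(\sum_Jm_{kl}(l\delta)^p)^{1/p}$. By Minkowski's inequality, this exceeds the value of $q$ by at most $\delta$. So $\kappa_0(\nu')<\rho$.
\end{proof}

\begin{thm}[Continuity, $W_p$]\label{thm:Wcont}
Let $X,d$ be continuous complete and $1\le p<\infty$. Then $\V_{\le1}X,W_p$ is continuous complete, the balls with simple centers form a basis of its dcpo of formal balls, and its $W_p$-Scott topology is the weak topology. The same holds for $\V_1X,W_p$ if $X$ has a root.
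\end{thm}
\begin{proof}
It suffices to treat $\V_1X$, for $X$ with a root. Let $\U$ be a Scott-open neighborhood of $(\nu,t)$. We pass through three directed families, whose suprema we identify by (\ref{eq:lim}).

First, by Lemma~\ref{lem:approx}, some $(\nu_S,t)$ is in $\U$.

Second, the balls $(f_n[\nu],t+2^{1-n})$ form a chain, by Proposition~\ref{prop:primal}~(1). Its supremum is $(\nu_S,t)$, so one of them is in $\U$. Fix that $n$.

Third, choose finitely supported weights $m^k_c\ge0$, increasing with $k$, such that $m^k_c<\nu(f_n=c)$ whenever $m^k_c>0$, and such that $\epsilon_k=1-\sum_cm^k_c\le2^{-kp}$. Let $\mu_k=\sum_cm^k_c\delta_c+\epsilon_k\delta_o$. One obtains $\mu_{k+1}$ from $\mu_k$ by moving a mass of at most $\epsilon_k$ away from $o$, so $W_p(\mu_k,\mu_{k+1})\le R2^{-k}$. The balls $(\mu_k,t+2^{1-n}+R2^{1-k})$ therefore form a chain, with supremum $(f_n[\nu],t+2^{1-n})$. One of them, say $(\mu_k,r)$, is in $\U$.

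Let $\kappa$ be the gauge for $\mu_k$ given by Lemma~\ref{lem:Wgauge}. The characteristic functions of the sets $\{f_n=c\}$ show that $\kappa(\nu)\le2^{-n}+R2^{-k}<r-t$. We conclude by Lemma~\ref{lem:gauge}. The claim on bases holds because $\mu_k$ is simple.
\end{proof}

\subsection{All Continuous Valuations}

Infinite valuations have no couplings in our sense, so we build gauges on the dual side.

\begin{lem}\label{lem:Vgauge}
Let $\mu=\sum_{k=1}^nm_k\delta_{c_k}$, with $m_k>0$. For $\beta\in[0,\infty[^n$, let $A(\beta)=\sum_km_k\beta_k$ and $h_\beta=\max_k(\beta_k-w(c_k,\cdot))^+$, both being $0$ if $n=0$. Then
\[
\kappa(\nu)=\inf_{\lambda>1}\,\sup_\beta\big(\lambda A(\beta)-\nu(h_\beta)\big)
\]
is a gauge for $\mu$ in $\V X,\dKR$.
\end{lem}
\begin{proof}
Taking $\beta=0$ shows that $\kappa\ge0$. Let $h\in\Lf_1$ be bounded, and let $\beta_k=h(c_k)$. Then $h\ge h_\beta$, because $d\le w$. So $\mu(h)=A(\beta)\le\nu(h)+\kappa(\nu)$. By truncation this holds for all $h\in\Lf_1$, which gives the first inequality. The second holds because $h_\beta\in\Lf_1$.

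Let $\kappa(\nu)<\rho<\infty$, and choose $\lambda>1$ such that $\lambda A(\beta)-\nu(h_\beta)<\rho$ for all $\beta$. Choose $\lambda'$ and $M$ with $1<\lambda'<\lambda$ and $(\lambda-\lambda')M>\rho$. The map $(\beta,\nu')\mapsto\nu'(h_\beta)$ is jointly lower semicontinuous. Indeed, $h_{\beta'}\ge(h_\beta-\delta)^+$ when $\beta'$ is within $\delta$ of $\beta$ in each coordinate, and $(h_\beta-\delta)^+$ increases to $h_\beta$ as $\delta\to0$. The simplex $\{A\le M\}$ is compact. So there is a weak neighborhood of $\nu$ whose elements $\nu'$ satisfy $\lambda A(\beta)-\nu'(h_\beta)<\rho$ on the whole simplex.

For such a $\nu'$, the quantity $\lambda'A(\beta)-\nu'(h_\beta)$ is less than $\rho$ on the simplex, and negative when $A(\beta)=M$. Since $h_{s\beta}\ge sh_\beta$ for $s\ge1$, it is also negative when $A(\beta)>M$. Hence $\kappa(\nu')\le\rho$.
\end{proof}

\begin{thm}[Continuity, all valuations]\label{thm:Vcont}
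Let $X,d$ be continuous complete. Then $\V X,\dKR$ is continuous complete, and its $\dKR$-Scott topology is the weak topology.
\end{thm}
\begin{proof}
Let $\U$ be a Scott-open neighborhood of $(\nu,t)$. Let $Z$ be the set of points with no open neighborhood of finite $\nu$-measure. Consider the finite valuations $U\mapsto\nu(U\cap W)+\sigma(U)$, where $W$ is open with $\nu(W)<\infty$, and $\sigma$ is simple with all its atoms in $Z$. They form a directed family. Its supremum is $\nu$: an open set that meets $Z$ has infinite measure, and one that misses $Z$ is a directed union of open sets of finite measure. So $(\nu',t)\in\U$ for some finite $\nu'\le\nu$. Let $M=\nu'(X)+1$.

Apply Lemma~\ref{lem:approx} to $\nu'$. Some $(\nu'_S,t)$ is in $\U$. Since $\dKR(f_n[\nu'],f_{n+1}[\nu'])\le M2^{-n}$, that ball is the supremum of the chain $(f_n[\nu'],t+M2^{1-n})_n$. Let $(f_n[\nu'],r)$ be a member of this chain that lies in $\U$. The valuation $f_n[\nu']$ is the directed supremum of the finite sums $\mu=\sum_km_k\delta_{c_k}$ with distinct $c_k$ and $0<m_k<\nu'(f_n=c_k)$. So some such $(\mu,r)$ is in $\U$.

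Choose $\lambda>1$ with $\lambda m_k\le\nu'(f_n=c_k)$ for every $k$. We have $h_\beta\ge\beta_k-2^{-n}$ at $\nu'$-almost every point of $\{f_n=c_k\}$, so
\[
\nu(h_\beta)\ge\nu'(h_\beta)\ge\lambda A(\beta)-M2^{-n}.
\]
The gauge of Lemma~\ref{lem:Vgauge} therefore satisfies $\kappa(\nu)\le M2^{-n}<r-t$, and Lemma~\ref{lem:gauge} applies.
\end{proof}

\begin{rem}
For $d=d_\le$, the quasi-metrics $W_p$ and $\dKR$ take only the values $0$ and $\infty$. Theorems~\ref{thm:Wcont} and~\ref{thm:Vcont} then reduce to the known facts that $\V_{\le1}X$ and $\V X$ are continuous dcpos whose Scott topology is the weak topology, due to Jones, Kirch and Tix (see \cite{Jon90} and \cite[Section~IV-9]{GHK03} for continuity). For a metric $d$, Theorem~\ref{thm:Wcompl} is the completeness of Wasserstein spaces.
\end{rem}

\section{Free Algebras}\label{sec:free}

Jones and Plotkin \cite{JP89,Jon90} characterized the probabilistic powerdomain of a continuous dcpo as a free algebra, of the kind now called a Kegelspitze \cite{KP17}. Mardare, Panangaden and Plotkin \cite{MPP16} axiomatized Wasserstein metrics by inequality (K2) below. The two sets of axioms combine.

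\begin{defi}[$p$-Kegelspitze]
A \emph{$p$-Kegelspitze} is a Yoneda-complete space $A,\partial$ with a point $\bot$ and with finite convex combinations that obey the laws of barycentric algebras, such that:
\begin{enumerate}
\item[(K1)] $\partial(\bot,u)=0$;
\item[(K2)] $\partial(\sum_k\lambda_ku_k,\sum_k\lambda_kv_k)^p\le\sum_k\lambda_k\partial(u_k,v_k)^p$;
\item[(K3)] every map $u\mapsto\lambda u+(1-\lambda)v$ is $1$-Lipschitz continuous;
\item[(K4)] $(u,0)$ is the supremum of the balls $(\lambda u+(1-\lambda)\bot,0)$, $\lambda<1$.
\end{enumerate}
A \emph{morphism} is a $1$-Lipschitz continuous map that preserves $\bot$ and convex combinations.
\end{defi}

\begin{thm}[Freeness]\label{thm:free}
Let $X,d$ be continuous complete. Then $\V_{\le1}X,W_p$ is a $p$-Kegelspitze, and $x\mapsto\delta_x$ is $1$-Lipschitz continuous. For every $1$-Lipschitz continuous map $f$ from $X$ to a $p$-Kegelspitze $A$, there is a unique morphism $\bar f\colon\V_{\le1}X\to A$ such that $\bar f(\delta_x)=f(x)$.
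\end{thm}
\begin{proof}
We work in $Y=\V_1X_\bot$. Axiom (K1) is clear, and (K2) follows by mixing optimal couplings. Axioms (K3) and (K4), and the continuity of $x\mapsto\delta_x$, follow from (\ref{eq:lim}).

Let $f(\bot)=\bot$, and define $g(\sum_km_k\delta_{x_k})=\sum_km_kf(x_k)$ on the simple elements of $Y$. A measure on $K^2$ whose marginals are finite combinations of Dirac masses is given by a matrix $(t_{kl})$ with the prescribed row and column sums. By Proposition~\ref{prop:primal} and Lemma~\ref{lem:w}~(2), the value of $W_p^p$ on two simple valuations is therefore the minimum of $\sum t_{kl}d(x_k,y_l)^p$ over those matrices. By (K2), $g$ is $1$-Lipschitz.

The balls with simple centers form a basis, by Theorem~\ref{thm:Wcont}. Hence
\[
\Phi(\nu,t)=\sup\{(g(\sigma),r)\mid\sigma\text{ simple},\ (\sigma,r)\ll(\nu,t)\}
\]
is Scott-continuous. The way-below relation of a continuous complete space is invariant under shifts of radii. So $\Phi(\nu,t)=(\bar f(\nu),t)$ for some $1$-Lipschitz continuous map $\bar f$.

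Let $\sigma=\sum_km_k\delta_{x_k}$, with distinct $x_k$ and $m_k>0$. Clearly $(\bar f(\sigma),0)\le(g(\sigma),0)$. For the converse, let $(c_k,r_k)\ll(x_k,0)$ and $0<\lambda<1$, and let $\sigma'=\lambda\sum_km_k\delta_{c_k}+(1-\lambda)\delta_\bot$. The gauge for $\sigma'$ given by Lemma~\ref{lem:Wgauge} is less than $\sum_kr_k$ at $\sigma$. So $(\sigma',\sum_kr_k)\ll(\sigma,0)$, whence $(g(\sigma'),\sum_kr_k)\le(\bar f(\sigma),0)$. Take suprema over each $(c_k,r_k)$ in turn, using (K3), and then over $\lambda$, using (K4). We obtain $(g(\sigma),0)\le(\bar f(\sigma),0)$. Thus $\bar f$ extends $g$.

Two $1$-Lipschitz continuous maps on $Y$ that agree on simple valuations are equal, again by Theorem~\ref{thm:Wcont}. This gives uniqueness. Applied to each argument in turn, it also gives $\bar f(\lambda\nu+(1-\lambda)\nu')=\lambda\bar f(\nu)+(1-\lambda)\bar f(\nu')$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

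Definition~\ref{def:coupling} makes sense on every quasi-metric space, but duality needs more than Yoneda-completeness. Recall that a dcpo is \emph{quasi-continuous} if every point has a base of Scott neighborhoods of the form $\up E$ with $E$ finite. Such a dcpo is sober and locally compact.

\begin{prop}
There are a quasi-continuous dcpo and continuous probability valuations $\mu\le\nu$ on it such that every coupling of $\mu$ and $\nu$ is carried by $\{x\not\le y\}$. Thus $\dKR(\mu,\nu)=0$, while $\int d_\le\,dP=\infty$ for every coupling $P$.
\end{prop}
\begin{proof}
Let $T$ be the set of finite and infinite binary words, and let $C\subseteq T$ be the set of infinite ones. For $u\in T$, let $C_u$ be the set of infinite words that extend $u$. Let $X$ be the disjoint union of $T$, of the powerset of $C$, and of a point $\star$. Order $T$ by prefix and the powerset by inclusion. Add $\star\le C$, and add $E\le u$ whenever $E\cap C_u=\emptyset$. This is a partial order, since $C$ is below no word.

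A directed set that meets $T$ has a cofinal part in $T$, and its supremum is computed there. A directed family of subsets of $C$ has its union as supremum. A directed set that contains $\star$ has a largest element, $\star$ or $C$. So $X$ is a dcpo. The same description shows that the finite words and the finite subsets of $C$ are compact elements, and that every point other than $\star$ is a directed supremum of those. The sets $\up\{\star,E\}$, with $E\subseteq C$ finite, are Scott-open. Every open neighborhood of $\star$ contains $C$, hence one of those sets. So $X$ is quasi-continuous.

Let $\mu=\delta_\star$, and let $\nu$ be the law of a uniformly random infinite word. Scott-open sets have open traces on Cantor space, so $\nu$ is a continuous valuation. Every open neighborhood of $\star$ contains all but finitely many infinite words, so $\mu\le\nu$. The sets $X\smallsetminus\{\star\}$ and $T$ are open. Hence every coupling is carried by $\{\star\}\times T$, and $\star$ is below no word.
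\end{proof}

\begin{exa}[The root is needed]
Let $X=\{a,b,c\}$, where $a,b<c$ and $a,b$ are incomparable, with $d_\le$. On $\V_1X$, every $W_p$ is the quasi-metric of the pointwise ordering. The valuation $\nu=\frac12(\delta_a+\delta_b)$ is minimal, so continuity would force $\nu\ll\nu$. The chain $(\frac12+\frac1n)\delta_a+(\frac12-\frac1n)\delta_c$, $n\ge2$, has its supremum above $\nu$, but none of its members is above $\nu$. So $\V_1X$ is not continuous, let alone algebraic. This answers Question~1 of \cite{GL17}.
\end{exa}

\begin{exa}[Algebraicity fails]\label{exa:alg}
Let $X$ be a one-point space. Then $\V_{\le1}X,\dKR$ is $[0,1],d_\le$. The center points of a dcpo under $d_\le$ are its compact elements, and here $0$ is the only one. So this space is not algebraic. The algebraicity statements of \cite[Sections~11.4 and~11.7]{GL17} therefore do not hold for the unbounded $\dKR$. Theorem~\ref{thm:Wcont} shows that the continuity statements deduced from them are nonetheless true. It also shows that the remark in \cite[Section~11.8]{GL17} that the $\dKR$-Scott topology can be finer than the weak topology applies to $\V_1X$ only. None of this affects the bounded quasi-metrics $\dKR^a$.
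\end{exa}

\begin{exa}[Simple probabilities are not dense]
On $\mathbb N$ with its usual metric, let $\nu$ be a probability with infinite mean. Every coupling of $\nu$ with a simple probability has infinite expected distance. By Theorem~\ref{thm:dual}, $\nu$ is not a $\dKR$-limit of simple probabilities. This answers Question~5 of \cite{GL17}.
\end{exa}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item For which continuous complete spaces $X$ is $\V_1X,W_p$ continuous? It is when $X$ has a root, and when $d$ is a metric.
\item Does Theorem~\ref{thm:Vcont} extend to sublinear previsions, superlinear previsions and forks? Composing Theorem~\ref{thm:Wcont} with the Hoare and Smyth constructions of \cite{GL17} gives mixed powerdomains for every $p$. Are their convex versions free algebras?
\item Which Yoneda-complete spaces satisfy Theorem~\ref{thm:dual}? Continuity is sufficient, and quasi-continuity is not.
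\end{enumerate}

\end{document}
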